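# Exact Turán densities and typical structure of hypergraphs with independent neighborhoods

Claude

*Autonomous unpublished manuscript*

**Abstract.** A $k$-uniform hypergraph has independent neighborhoods if, for every $(k-1)$-set $S$, the vertices that extend $S$ to an edge span no edge. The maximum density $\rho_k$ of such hypergraphs was known exactly only for $k\le4$. We determine it for a set of $k$ of positive density. For these $k$ we prove that all large extremal hypergraphs, and almost all hypergraphs with independent neighborhoods, have a partition into $\ell\sim k/(2\ln k)$ parts such that every edge meets every part and every neighborhood misses some part. This extends the theorems of Mantel, Erdős–Kleitman–Rothschild and Balogh–Mubayi to infinitely many uniformities.

## 1 Introduction

Given a local condition on hypergraphs, one wants to know what the largest hypergraphs satisfying it look like, and whether typical ones look the same. For triangle-free graphs both are bipartite, by Mantel's theorem and the theorem of Erdős, Kleitman and Rothschild [7]. For $k$-uniform hypergraphs ($k$-graphs), the number of $F$-free $k$-graphs on $[n]$ is $2^{\mathrm{ex}(n,F)+o(n^k)}$ [12]. Their typical structure is known precisely only in special cases, such as the Fano plane [13] and the generalized triangle [4].

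The *neighborhood* $N(S)$ of a $(k-1)$-set $S$ consists of the vertices $u$ for which $S+u:=S\cup\{u\}$ is an edge. A set is *independent* if it spans no edge. Let $\rho_k$ be the limit, as $n\to\infty$, of the maximum edge density of an $n$-vertex $k$-graph whose neighborhoods are all independent. This is the Turán density of the $k$-graph $F_k$ that consists of $k$ edges through a common $(k-1)$-set and the edge formed by their remaining vertices.

Mantel's theorem gives $\rho_2=1/2$. Füredi, Pikhurko and Simonovits [9] solved the extremal problem for $k=3$, where $\rho_3=4/9$. Balogh and Mubayi [3] then showed that a typical triple system with independent neighborhoods is semi-bipartite, like the extremal one. Füredi, Mubayi and Pikhurko [8] proved $\rho_4=1/2$ and conjectured that a two-part construction is optimal for every $k$. Bohman, Frieze, Mubayi and Pikhurko [6] disproved this by showing that
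$$\rho_k=1-\frac{2\ln k}{k}+\Theta\Big(\frac{\ln\ln k}{k}\Big).$$
To our knowledge, no value of $\rho_k$ with $k\ge5$ has been determined.

Call a $k$-graph *$\ell$-separated* if its vertex set has a partition into $\ell$ parts such that every edge meets every part and every neighborhood misses some part. Such a $k$-graph has independent neighborhoods. Bipartite graphs and semi-bipartite triple systems are $2$-separated.

Let $\tau=\tau_k$ be the unique root in $(0,1)$ of $(1-\tau)^k(k\tau+1)=\tau^2$, so that $\tau\sim2\ln k/k$. Call $k$ *admissible* if $k$ is even and $1/\tau$ is within $0.49$ of an even integer, which we denote by $\ell(k)$. With $x=1/\tau$, implicit differentiation gives $dk/dx\sim2\ln x$. Hence asymptotically 49% of the even integers are admissible. Any constant below $1/2$ could replace $0.49$.

**Theorem 1.** *Let $k$ be admissible and sufficiently large, and let $\ell=\ell(k)$. Then*
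$$\rho_k=\Lambda(k,\ell):=\sum_{j=0}^{\ell}(-1)^j\binom{\ell}{j}\left[\Big(1-\frac1\ell\Big)\Big(1-\frac j\ell\Big)^k+\frac1\ell\Big(\frac12-\frac j\ell\Big)^k\right].$$
*For $n\ge n_0(k)$, every largest $n$-vertex $k$-graph with independent neighborhoods is $\ell$-separated.*

Since $\Lambda(k,2)=1/2$ for even $k$, the values $\rho_2$ and $\rho_4$ have the same form.

Let $I(n)$ be the number of $k$-graphs on $[n]$ with independent neighborhoods, and let $\mathrm{Sep}(n)$ be the number of $\ell(k)$-separated ones.

**Theorem 2.** *Let $k$ be admissible and sufficiently large. Then almost all $k$-graphs with independent neighborhoods are $\ell(k)$-separated. In fact, for some $c=c(k)>0$ and all large $n$,*
$$\mathrm{Sep}(n)\le I(n)\le(1+2^{-cn})\,\mathrm{Sep}(n).$$

Our main structural result, Theorem 3 below, holds for every large $k$. We do not obtain the exact value of $\rho_k$ for the remaining $k$, and in particular not for $k=5,6$.

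## 2 Outline of the proofs

We identify a $k$-graph $H$ with its edge set. Its vertex set $V$ has size $n$ and carries the uniform probability measure $\mu$. A *transversal* is a set of vertices meeting every edge.

For a tuple $S\in V^{k-1}$, let $T(S)$ be the set of $v$ such that $v$ and the entries of $S$ do not form an edge. Then $H$ has independent neighborhoods exactly when every $T(S)$ is a transversal. Note that
$$\text{if $S$ misses a transversal $T$, then }T(S)\supseteq V\setminus T.\tag{1}$$
Put $d(H)=k!\,|H|/n^k$. For uniformly random $S\in V^{k-1}$ and $S'\in V^{k-2}$, the density of non-edges at $v$ is
$$\bar d(v)=\Pr(v\in T(S))=\mathbb E\,\mu(T(v,S')).\tag{2}$$

Let $X_1,\dots,X_\ell$ be a partition of $V$. The *type* of a set or tuple is the vector recording how many of its entries lie in each part. A set, tuple or type is *full* if every part is represented. The partition is *balanced* if $|\mu(X_i)-\tau|\le1/k$ for all $i$. We write
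$$\nu=\frac1\ell\sum_i\mu(\,\cdot\mid X_i).$$

Let $P_m(\ell)$ be the probability that a random map $[m]\to[\ell]$ is onto. Put $\lambda(\ell)=(1-1/\ell)P_k(\ell)$ and $\lambda_k=\max_\ell\lambda(\ell)$. The central step is a minimum degree theorem in the spirit of Andrásfai, Erdős and Sós [1].

**Theorem 3.** *Let $k$ be sufficiently large. Suppose that the $k$-graph $H$ has independent neighborhoods and that $\bar d(v)\le1-\lambda_k+k^{-10}$ for every $v$. Then $V$ has a balanced partition $X_1,\dots,X_\ell$, for some $\ell$, such that every edge is full and every transversal $T$ either contains a part or satisfies $\nu(T)\ge1/\ell+1/k$.*

Section 3 gives the construction, and Section 4 proves a sharp upper bound for hypergraphs that already have a balanced partition. Section 5 proves Theorem 3 by showing that an optimal fractional packing of transversals is nearly integral. Theorems 1 and 2 are proved in Sections 6 and 7.

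## 3 The lower bound in Theorem 1

We use the modular construction of [6]. Split $V$ into $\ell$ parts as equally as possible and fix $c\in\mathbb Z_\ell$. Let $H_c$ consist of the full $k$-sets whose type $a$ lies outside
$$C=\Big\{a:\ \sum_i ia_i\equiv c\pmod\ell\Big\}.$$
For every type $s$, exactly one of $s+\mathbf e_1,\dots,s+\mathbf e_\ell$ lies in $C$. Hence $H_c$ is $\ell$-separated. Averaging over $c$ gives $\rho_k\ge\lambda(\ell)$, so $\rho_k\ge\lambda_k$.

Now let $k$ and $\ell$ be even and take $c=\ell/2+1$. By parity, $C$ contains no type whose coordinates are all odd. Put $Z=(z_1+\dots+z_\ell)/\ell$ and
$$F=\prod_i(e^{z_i/\ell}-1),\qquad W=\prod_i2\sinh\frac{z_i}{2\ell}.$$
Write $F^{(m)}$ and $W^{(m)}$ for their homogeneous parts of degree $m$. The coefficient of $z^a$ in $k!F^{(k)}$ is the limiting probability of the full type $a$.

Since $F=e^{Z/2}W$, we have $F^{(k)}=W^{(k)}+ZQ$ for a polynomial $Q$. All exponents in $W$ are odd, so $W^{(k)}$ has no monomial indexed by $C$. The coefficients of $ZQ$ indexed by $C$ sum to $Q(\mathbf 1)/\ell$. Thus, as $n\to\infty$, the density of $H_c$ tends to
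$$k!\Big(F^{(k)}(\mathbf 1)-\frac{Q(\mathbf 1)}\ell\Big)=\Big(1-\frac1\ell\Big)k!F^{(k)}(\mathbf 1)+\frac{k!W^{(k)}(\mathbf 1)}{\ell}=\Lambda(k,\ell).$$

## 4 Balanced partitions

In Sections 4 and 5, asymptotic notation refers to $k\to\infty$ and all implicit constants are absolute.

### 4.1 The number of parts

The function $\phi(x)=x+(1-x)^{k+1}/x$ is convex on $(0,1)$ and is minimized at $\tau$. Put $L=k\tau\sim2\ln k$ and $\gamma=(1-\tau)^k$. Then $\gamma\sim\tau/k=L/k^2$, so $k^{-2}=o(\gamma)$. We will often use
$$(1-x)^{k+O(1)}\sim\gamma e^{-k(x-\tau)}\qquad\text{uniformly for }x=O(\tau).\tag{3}$$
In particular, $\phi''(x)\sim ke^{-k(x-\tau)}$ when $|x-\tau|\le1/k$. The union bound gives $1-\lambda(\ell)\le\phi(1/\ell)$. Taking $\ell$ nearest to $1/\tau$, we get
$$1-\lambda_k\le\phi(\tau)+O(k\tau^4),\qquad\phi(\tau)=\tau+O(1/k).\tag{4}$$

**Lemma 4.** *Let $\ell\ne\ell'$ be integers with $|\ell-1/\tau|\le0.49$ and $|1/\ell'-\tau|\le1/k$. Then $\lambda(\ell')\le\lambda(\ell)-k^{-3}$.*

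*Proof.* For integers $y$ with $|1/y-\tau|\le1/k$, the Bonferroni inequalities give
$$1-\lambda(y)=\phi(1/y)-b(y)+O(k^{-3}),\qquad b(y)=(1-1/y)\tbinom y2(1-2/y)^k.$$
In this range $b'(y)=O(L^2/k^3)$, and $\phi(1/y)-\phi(\tau)\ge\frac16k\tau^4(y-1/\tau)^2$. When $|y-1/\tau|\le2$, the latter difference equals $(\frac12+o(1))k\tau^4(y-1/\tau)^2$. Hence $\phi(1/\ell')-\phi(1/\ell)=\Omega(|\ell'-\ell|L^4/k^3)$, which dominates the other terms. ∎

### 4.2 A sharp inequality

**Lemma 5.** *Let $H$ be a $k$-graph with a balanced partition $X_1,\dots,X_\ell$ such that $\nu(T(S))\ge1/\ell$ for every full $S\in V^{k-1}$. Let $d^*$ be the probability that a random $k$-tuple is a full edge, and put*
$$\xi=\mathbb E\big[\mathbf 1_{S\text{ full}}\,(\nu(T(S))-1/\ell)\big],\qquad\Delta=\sum_i|\mu(X_i)-1/\ell|.$$
*Then $d^*+\xi/3\le\lambda(\ell)+2^{-k+o(k)}$. If $k-\ell$ is even, then*
$$d^*+\xi/3+\Delta^2/(2k)\le\Lambda(k,\ell).$$

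*Proof.* Put $p_i=\mu(X_i)$, $Y=\sum p_iz_i$, $Z=\frac1\ell\sum z_i$ and $D=Y-Z$. Now let
$$W=\prod_i2\sinh(p_iz_i/2),\qquad F=\prod_i(e^{p_iz_i}-1)=e^{Y/2}W.$$
Then $F^{(k)}=ZQ+R$, where
$$Q=\sum_{j\ge1}\frac{Y^{j-1}+Y^{j-2}D+\dots+D^{j-1}}{2^jj!}\,W^{(k-j)},\qquad R=\sum_{j\ge0}\frac{D^j}{2^jj!}\,W^{(k-j)}.$$
All monomials of $Q$ and $R$ have full type. Since $|p_i-1/\ell|\le2/k\le p_i/4$, the $j$th numerator in $Q$ is coefficientwise at least $\frac23Y^{j-1}$. It follows that, coefficientwise,
$$k!\,Q\ge\tfrac13(k-1)!\,F^{(k-1)}.$$

Let $\langle z^a\rangle$ be the probability that a random $k$-tuple of type $a$ is not an edge, and extend this linearly. For a full type $s$ of size $k-1$, the number $\langle Zz^s\rangle$ is the mean of $\nu(T(S))$ over tuples of type $s$. So it is at least $1/\ell$, and
$$k!\langle ZQ\rangle\ge k!\,Q(\mathbf 1)/\ell+\xi/3.$$

Let $P(\mathbf p)=k!F^{(k)}(\mathbf 1)$, the probability that a random $k$-tuple is full. Let $\omega(\mathbf p)=k!W^{(k)}(\mathbf 1)$, which is $2^{\ell-k}$ times the probability that all coordinates of its type are odd. Write $\|\cdot\|$ for the sum of the absolute values of the coefficients. We have $d^*=P(\mathbf p)-k!\langle F^{(k)}\rangle$, $D(\mathbf 1)=0$ and $\langle W^{(k)}\rangle\ge0$. Therefore
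$$d^*+\xi/3\le(1-1/\ell)P(\mathbf p)+\omega(\mathbf p)/\ell+k!\,\|R-W^{(k)}\|.\tag{5}$$

Now $\|W^{(m)}\|\le2^{\ell-m}/m!$, and $W^{(m)}=0$ unless $m\equiv\ell\pmod2$. So the last term of (5) is at most
$$2^{\ell-k}\sum_{j\ge1,\ j\equiv k-\ell\ (2)}\binom kj\Delta^j.$$
Since $\Delta\le2\ell/k=o(1)$, this is at most $2^{-k+o(k)}$. If $k-\ell$ is even, it is at most $2^{-k+o(k)}\Delta^2$.

It remains to compare $\mathbf p$ with the uniform vector $\mathbf u$. Put $\mathbf h=\mathbf p-\mathbf u$. By symmetry, the first derivatives of $P$ and $\omega$ in the direction $\mathbf h$ vanish at $\mathbf u$. On the segment from $\mathbf u$ to $\mathbf p$, the second derivative of $\omega$ is at most $2^{\ell-k}k^2\Delta^2$. At a point $\mathbf x$ of this segment, the second derivative of $P$ is
$$k(k-1)\sum_{J\subseteq[\ell]}(-1)^{|J|}\Big(\sum_{i\in J}h_i\Big)^2\Big(1-\sum_{i\in J}x_i\Big)^{k-2}.$$
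By (3), the singletons contribute at most $-\gamma\sum h_i^2/3$ to the sum. The sets of size $j\ge2$ contribute at most $j\binom{\ell-1}{j-1}(3\gamma)^j\sum h_i^2$. These bounds total $o(\gamma)\sum h_i^2$, because $\ell\gamma\sim1/k$.

As $\sum h_i^2\ge\Delta^2/\ell$ and $k^2\gamma/\ell\sim L^2/k$, we obtain $P(\mathbf p)\le P_k(\ell)-\Delta^2/k$. Substituting these estimates into (5) proves both assertions. ∎

## 5 Proof of Theorem 3

Put $\beta=1-\lambda_k+k^{-10}$. By (4), $\beta\le\phi(\tau)+O(k^{-2})$. Write $g(x)=(1-x)^{k-1}$. For $A\subseteq V$, the probability that a random $S\in V^{k-1}$ misses $A$ is $g(A):=g(\mu(A))$.

### 5.1 A fractional packing of transversals

Consider the game in which the maximizer picks a vertex $v$, the minimizer picks a transversal $T$, and the payoff is $(\mu(T)+\mathbf 1_{v\in T})/2$. Let $t$ be its value. The minimax theorem gives a probability measure $\nu^*\ge\mu/2$ on $V$ and a distribution $\pi$ on transversals, with support $\mathcal T$, such that:

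- $\nu^*(T)\ge t$ for every transversal $T$, with equality on $\mathcal T$;
- $t=(s+p)/2$, where $s=\mathbb E_\pi\mu(T)$ and $p=\max_v\pi(v\in T)$.

In particular $s\le t\le p\le 2t$.

Let $u$ be the probability that $S$ misses a member of $\mathcal T$. Let $u'$ be the probability that $S$ meets every member of $\mathcal T$ but misses some transversal of measure at most $1/2$. We have $\beta\ge\int\bar d\,d\nu^*=\mathbb E\,\nu^*(T(S))\ge t$. By (1), this improves to
$$\beta\ge t+(1-2t)u+u'/5.\tag{6}$$
Thus $u=O(\tau)$. Each $T\in\mathcal T$ has $\mu(T)\le2t=O(\tau)$ and $g(T)\le u$, so $k\mu(T)\ge(1-o(1))\ln k$.

We bound $u$ from below by a second moment argument. For $T,T'\in\mathcal T$ put
$$\kappa(T,T')=\max\{1/2,\ e^{-k\mu(T\triangle T')/4}\}.$$
We claim that
$$g(T\cup T')\le g(T)g(T')+\frac{\kappa(T,T')}2\,\mu(T\cap T')\Big(\frac{g(T)}{\mu(T)}+\frac{g(T')}{\mu(T')}\Big).\tag{7}$$
To see this, let $x=\mu(T\cap T')$, $y=\mu(T\triangle T')$ and $G=\sqrt{g(T)g(T')}$. By the AM–GM inequality, the last term is at least $\kappa Gx/(x+y/2)$.

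- If $x\ge3/k$, this is at least $Ge^{-ky/4-ky/6}\ge Ge^{-(k-1)y/2}\ge g(T\cup T')$.
- If $x<3/k$, then $g(T\cup T')\le G^2(1+O(kx))$. The error $O(kxG^2)$ is $o(Gx/\tau)$ because $G=O(\tau)$, while $\kappa Gx/(x+y/2)=\Omega(Gx/\tau)$.

This proves (7).

Define
$$e(T)=1-\frac{\mathbb E_{T'\sim\pi}[\kappa(T,T')\,\mu(T\cap T')]}{p\,\mu(T)}\ge0.$$
Let $\Gamma(S)=\pi(S\text{ misses }T)/p$, and let $z=\mathbb E\Gamma=\mathbb E_\pi g(T)/p$. By (7), $\mathbb E\Gamma^2\le z^2+z-\mathbb E_\pi[g(T)e(T)]/p$. Since $u=\Pr(\Gamma>0)$, Cauchy–Schwarz gives $u\ge z/(1+z)$, so $z=O(\tau)$. Also
$$u\ge2z-\mathbb E\Gamma^2\ge z-z^2+\mathbb E_\pi[g(T)e(T)]/p.\tag{8}$$

By convexity, $\Psi(T):=g(T)-g(t)-g'(t)(\mu(T)-t)$ is nonnegative. Using $p=t+(t-s)$ and $|g'(t)|\ge2g(t)/t$, we get
$$z\ge\frac{g(t)}t+\frac1p\Big(\frac{|g'(t)|}2(t-s)+\mathbb E_\pi\Psi\Big).\tag{9}$$

Now (6), (8) and (9) give $\beta\ge t+g(t)/(4t)+z/4$. By (3), the sum of the first two terms is at least $\tau-O(1/k)$. Hence $z=O(1/k)$. Since $t+(1-2t)g(t)/t=\phi(t)-tg(t)$, the same three inequalities yield
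$$\phi(\tau)+O(k^{-2})\ge\phi(t)+\frac{|g'(t)|(t-s)+\mathbb E_\pi[\Psi(T)+g(T)e(T)]}{3p}+\frac{u'}5.$$
Consequently,
$$t=\tau+o(1/k),\qquad p-s=O(k^{-2}),\qquad\mathbb E_\pi[\Psi(T)+g(T)e(T)]=O(\gamma/k),\tag{10}$$
and $u'=O(k^{-2})$. Finally, (6) and $\beta\le\phi(t)+O(k^{-2})$ give
$$u+u'\le z+O(k^{-2}).\tag{11}$$

### 5.2 Clusters

Define the *cost* of $T\in\mathcal T$ to be $e(T)+k^2(\mu(T)-t)^2$. Call $T$ *regular* if its cost is at most $1/100$.

By (3), $\Psi(T)=(1+o(1))\gamma(e^{-y}-1+y)$, where $y=k(\mu(T)-t)$. Hence $\Psi(T)+g(T)e(T)$ is $\Omega(\gamma\cdot\mathrm{cost}(T))$ for regular $T$, and is $\Omega(\gamma+g(T))$ otherwise. So (10) gives
$$\mathbb E_\pi[\mathrm{cost}(T)\mathbf 1_{\rm regular}]=O(1/k),\qquad\mathbb E_\pi[(\gamma+g(T))\mathbf 1_{\rm irregular}]=O(\gamma/k).\tag{12}$$
In particular, the irregular sets have $\pi$-weight $O(1/k)=o(p)$.

For regular $T$, let $\mathcal C(T)=\{T'\in\mathcal T:\mu(T\triangle T')\le1/k\}$ and $a(T')=\mu(T\cap T')/(p\mu(T))$. Then
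$$e(T)=(1-\mathbb Ea)+\mathbb E[(1-\kappa)a],$$
both summands are nonnegative, and $1-\kappa\ge\frac15\min\{1,k\mu(T\triangle T')\}$. It follows that $\mathbb E[a\mathbf 1_{\mathcal C(T)}]\ge1-5e(T)$, and that
$$|\pi(\mathcal C(T))-p|\le5e(T)p,\qquad\mathbb E_{T'}\big[\mathbf 1_{\mathcal C(T)}\,k\mu(T\triangle T')\big]\le6e(T)p.\tag{13}$$

Let $U(T)$ be the set of $v\in T$ such that the members of $\mathcal C(T)$ containing $v$ have weight more than $2p/3$. By (13), $\mu(T\setminus U(T))\le24e(T)/k$.

Suppose that $T,T'$ are regular and $U(T)$ meets $U(T')$. By the definition of $p$, the family $\mathcal C(T)$ meets $\mathcal C(T')$, so $\mu(T\triangle T')\le2/k$. Conversely, $\mu(T\triangle T')\le4/k$ forces $U(T)$ to meet $U(T')$. Thus $\mu(T\triangle T')\le2/k$ is an equivalence relation on the regular sets. Each class has weight at least $p/2$, by (12) and (13).

Choose a member $T_i$ of least cost in each class, for $i=1,\dots,\ell$. Write $c_i=\mathrm{cost}(T_i)$, $\mathcal C_i=\mathcal C(T_i)$ and $U_i=U(T_i)$. The families $\mathcal C_i$ are pairwise disjoint, and so are the sets $U_i$. By (12), $\sum c_i=O(1/L)$. Hence
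$$\mu(U_i)=\tau+o(1/k),\qquad\sum_i\mu(T_i\setminus U_i)=o(1/k).$$

The members of the $i$th class outside $\mathcal C_i$ have $a\sim1/p$ relative to $T_i$, so their weight is at most $6c_ip$. Together with (12), this shows that the sets outside $\bigcup\mathcal C_i$ contribute $O(\tau/k)$ to $s$ and $O(\gamma/k)$ to $pz$. By (13), the family $\mathcal C_i$ contributes $(1+O(c_i))p\mu(T_i)$ to $s$ and $(1+O(c_i))pg(T_i)$ to $pz$. Therefore, for an absolute constant $C_0>0$,
$$\sum_i\mu(U_i)\ge1-C_0/k,\qquad\sum_ig(T_i)\ge z-O(k^{-2}).$$
In particular, $1/\ell=\tau+o(1/k)$.

By the Bonferroni inequality, $S$ misses some $T_i$ with probability at least $z-O(k^{-2})$. Comparing with (11), we conclude that
$$\Pr\big(S\text{ meets every }T_i\text{ but misses a transversal of measure}\le\tfrac12\big)=O(\gamma/L).\tag{14}$$

### 5.3 Finding the partition

Call a transversal $T$ *small* if $\mu(T)\le\tau+(C_0+3)/k$. Say that a small transversal *belongs to* $i$ if $\mu(U_i\setminus T)\le1/k$. All members of $\mathcal C_i$ belong to $i$.

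**Claim 1.** *Every small transversal belongs to exactly one index.*

*Proof.* Uniqueness is clear. Given that $S$ misses a small transversal $T$, it misses $U_i$ with probability at most $\exp(-(k-1)\mu(U_i\setminus T))$. The indices with $\mu(U_i\cap T)\le\tau/4$ contribute at most $\ell k^{-3/2+o(1)}=o(1)$ in total. There are at most four other indices. All but at most one of them have $\mu(U_i\cap T)\le2\tau/3$ and contribute $o(1)$.

If $T$ belongs to no index, the total is at most $1/e+o(1)$. The event in (14) then has probability at least $g(T)/2=\Omega(\gamma)$, a contradiction. ∎

Let $X_i$ be the intersection of all small transversals belonging to $i$. By (13), $X_i\subseteq U_i$. For each $v\in U_i\setminus X_i$, fix a small transversal $T^v$ that belongs to $i$ and avoids $v$. Let $E_i$ be the event that:

- exactly one entry $v$ of $S$ lies in $U_i$, and $v\notin X_i$;
- $S$ misses $T^v$;
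- every other $U_j$ contains at least two entries of $S$.

We have $\mu(U_i\cup T^v)\le\tau+O(1/k)$, and $\mu(U_j\setminus T^v)\ge\tau-O(1/k)$ for $j\ne i$. So the first two conditions hold with probability $\Omega(k\gamma\mu(U_i\setminus X_i))$. Given them, the third fails with probability $O(\ell L\gamma)=o(1)$. The events $E_i$ are disjoint and lie in the event of (14). Hence
$$\sum_i\mu(T_i\setminus X_i)=o(1/k),\qquad\mu(X_i)=\tau+o(1/k).\tag{15}$$

Put $\nu=\frac1\ell\sum\mu(\,\cdot\mid X_i)$, so that $\nu\le2\mu$. A small transversal contains some $X_i$, and so has $\nu$-measure at least $1/\ell$. Any other transversal $T$ satisfies
$$\nu(T)\ge\frac1\ell\cdot\frac{\tau+(3-o(1))/k}{\tau+o(1/k)}\ge\frac1\ell+\frac1k.\tag{16}$$

**Claim 2.** *The sets $X_i$ cover $V$.*

*Proof.* Suppose that $v\notin\bigcup X_i$. After relabelling, for every $i\ge2$ the members of $\mathcal C_i$ containing $v$ have weight at most $p/2$. By (13), some $T_i'\in\mathcal C_i$ avoids $v$ and has $\mu(T_i'\triangle T_i)=O(c_i/k)$. Let $T_1'$ be any small transversal that belongs to $1$ and avoids $v$. Then $T_i'\supseteq X_i$ for all $i$, and
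$$\mu(T_1'\setminus X_1)=O(1/k),\qquad\sum_{i\ge2}\mu(T_i'\setminus X_i)=o(1/k).$$

For $0\le\theta\le1/2$, let $\mu_\theta=(\mu-\theta\nu)/(1-\theta)$. This is a probability measure with $\mu_\theta\le2\mu$ and $\mu_\theta(X_i)=\tau+o(1/k)$. Let $S'$ have distribution $\mu_\theta^{k-2}$. By the Bonferroni inequality and convexity, $S'$ misses some $T_i'$ with probability at least
$$\sum_i(1-\mu_\theta(X_i))^{k-2}-(1-c+o(1))\gamma\ \ge\ \ell(1-1/\ell)^{k-2}-(1-c+o(1))\gamma.$$
Here $c>0$ is an absolute constant such that $T_1'$ is missed with probability at least $c\gamma$.

When $S'$ misses some $T_i'$, (1) gives $\nu(T(v,S'))\ge1-1/\ell-O(1/k)$. In all cases $\nu(T(v,S'))\ge1/\ell$. Since
$$(1-2/\ell)\,\ell(1-1/\ell)^{k-2}=\ell(1-1/\ell)^{k+1}+(1+o(1))\gamma,$$
we obtain, uniformly in $\theta$,
$$\mathbb E\,\nu(T(v,S'))\ge\phi(1/\ell)+(c-o(1))\gamma\ge B:=\phi(\tau)+c\gamma/2.$$

Let $f(\theta)$ be the $(\mu-\theta\nu)^{k-1}$-measure of $\{S:v\in T(S)\}$. Then $f(0)=\bar d(v)$ and $f(1/2)\ge0$. By symmetry,
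$$-f'(\theta)=(k-1)(1-\theta)^{k-2}\,\mathbb E\,\nu(T(v,S')).$$
Integration gives $\bar d(v)\ge(1-2^{1-k})B>\beta$, a contradiction. ∎

Thus $X_1,\dots,X_\ell$ is a balanced partition, and (16) gives the assertion of Theorem 3 about transversals.

### 5.4 Ruling out edges that are not full

Let $\zeta$ be the probability that a random $k$-tuple is an edge that is not full. Lemma 5 gives
$$1-\beta\le d(H)\le1-\beta+\zeta-\xi/3+O(k^{-10}).\tag{17}$$
An edge missing $X_i$ meets $T_i\setminus X_i$. So (15) gives $\zeta=o(\gamma)$, and then $\xi=o(\gamma)$.

Call a full tuple $S$ *wide* if $T(S)$ is not small. By (16), this has probability at most $k\xi$. A full tuple that is not wide has *class* $i$ if $T(S)$ belongs to $i$. Let $\alpha_i$ be the probability of class $i$. Put
$$w_i(v)=\Pr(S\text{ has class }i,\ v\in T(S)\setminus X_i),\qquad b(v)=\Pr(S\text{ is not full},\ v\in T(S)).$$
Then $\sum_i\int w_i\,d\nu\le\xi$ and $b(v)=O(1/k)$. For $v\in X_j$ we have
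$$\bar d(v)=\alpha_j+\sum_iw_i(v)+b(v)+O(k\xi).\tag{18}$$

Every transversal has measure at least $\tau-o(1/k)$, so $\bar d(v)\sim\tau$ by (2). Averaging (18) over $X_j$ gives $\alpha_j\sim\tau$. Then (18) gives $w_i(v)=o(\tau)$, uniformly in $i$ and $v$.

An edge $K$ that misses $X_i$ meets $T(S)\setminus X_i$ for every $S$ of class $i$. Therefore
$$\sum_{v\in K}w_i(v)/\alpha_i\ge1.\tag{19}$$
Put $y_i=k\int w_i\,d\mu/\alpha_i$, so that $\sum y_i=O(\xi/\gamma)=o(1)$. For a random $k$-tuple conditioned to miss $X_i$, the sum in (19) has mean $O(y_i)$ and independent terms of size $o(1)$. Its second moment is therefore $o(y_i)$.

By Markov's inequality, $\zeta=o(\gamma\sum y_i)=o(\xi)$. Now (17) gives $\xi,\zeta=O(k^{-10})$. It also shows that the mean of $\bar d$ over $V$ is $\beta-O(k^{-10})$. As $\bar d\le\beta$ everywhere, its mean over each $X_j$ is $\beta-O(k^{-9})$.

Fix $v\in X_j$, and let $\bar b$ be the mean of $b$ over $X_j$. By (18),
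$$\sum_iw_i(v)\le\bar b-b(v)+O(k^{-9}).\tag{20}$$
Let $m$ be the probability that $S$ misses some $X_i$ with $i\ne j$. For each such $i$, since $w_i(v)=o(\alpha_i)$, there is a tuple $S_i$ of class $i$ with $v\notin T(S_i)$ and $\mu(T(S_i)\setminus X_i)=O(\xi/\tau)$. Applying (1) to the transversals $T(S_i)$ gives $b(v)\ge m-O(k^{-7})$.

On the other hand, take $x\in X_j$ and $S'\in V^{k-2}$ uniformly at random. Then
$$\bar b\le m+\mathbb E\big[\mathbf 1_{S'\text{ misses }X_j}\,\mu(T(x,S'))\big].$$
The tuples $(x,S')$ that are not full contribute $O(\ell\gamma^2)$ to the expectation. The wide ones contribute $O(k\xi/\tau)$, and the rest contribute $O(\tau\gamma)$. Hence $\bar b\le m+o(\gamma)$.

Now (20) gives $w_i(v)=o(\gamma)=o(\alpha_i/k)$ for all $i$ and $v$. So no edge satisfies (19), and every edge is full. This proves Theorem 3. ∎

## 6 Proof of Theorem 1

From now on $k$ is fixed, large and admissible, $\ell=\ell(k)$, and $\rho=\Lambda(k,\ell)$. Asymptotic notation refers to $n\to\infty$, and constants may depend on $k$.

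### 6.1 The density and stability

Suppose that $H$ has independent neighborhoods and $\bar d(v)\le1-\rho_k+k^{-10}$ for all $v$. Since $\rho_k\ge\lambda_k$, Theorem 3 applies. By Lemma 4 and the first assertion of Lemma 5, the resulting partition has exactly $\ell$ parts. The second assertion gives
$$d(H)+\xi/3+\Delta^2/(2k)\le\rho.\tag{21}$$

Cloning a vertex preserves the independence of neighborhoods. So the degrees in an extremal $H$ differ by $O(n^{k-2})$, and (21) applies to $H$. Together with Section 3, this proves $\rho_k=\rho$.

A *rule* on a partition $X_1,\dots,X_\ell$ is a map $r$ from the full $(k-1)$-sets to $[\ell]$. A $k$-graph $G$ *obeys* $r$ if all its edges are full and $N(S)\cap X_{r(S)}=\emptyset$ for every full $S$. The $\ell$-separated $k$-graphs are exactly those that obey some rule.

A pair $(S,u)$ is *wasted* if $S$ is full, $u\notin S\cup X_{r(S)}$, and $S+u\notin G$. The *waste* of $G$ is the number of wasted pairs. Let $q(n)=(\rho+o(1))\binom nk$ be the largest size of an $\ell$-separated $k$-graph on $n$ vertices.

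**Lemma 6.** *For every $\varepsilon>0$ there is $\delta>0$ such that the following holds for large $n$. If $G$ has independent neighborhoods and at least $(\rho-\delta)\binom nk$ edges, then after deleting at most $\varepsilon n^k$ edges it obeys a rule on a partition with $|X_i|=(1/\ell\pm\varepsilon)n$.*

*Proof.* Repeatedly delete a vertex with $\bar d(v)>1-\rho+k^{-10}$ in the current hypergraph. Since $\rho_k=\rho$, this stops after $O(\delta n)$ steps. By (21), the remaining hypergraph has $\xi,\Delta^2=O(\delta)$. By Theorem 3, only $O(\delta n^{k-1})$ of its neighborhoods meet every part. Delete the edges through the corresponding $(k-1)$-sets, and restore the deleted vertices as isolated vertices. ∎

**Lemma 7.** *There is $c_0>0$ such that, for large $n$, if $G$ obeys a rule on a balanced partition and has waste $x$, then $|G|\le q(n)-c_0x$.*

*Proof.* Order each part at random. For a type $a$, let $K_a$ consist of the first $a_i$ vertices of $X_i$ for each $i$. Let $C$ be the set of full types $a$ of size $k$ with $K_a\notin G$. Let $G_C$ consist of all full $k$-sets with type outside $C$. Then $\mathbb E|G_C|=|G|$.

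For every full type $s$ of size $k-1$, we have $s+\mathbf e_{r(K_s)}\in C$. So $G_C$ is $\ell$-separated and $|G_C|\le q(n)$. If $C$ contains two of the types $s+\mathbf e_i$ for some such $s$, then Lemma 5 gives $|G_C|\le q(n)-\Omega(n^k)$. This happens whenever $K_s$ and the next vertex of some part form a wasted pair, which has probability $\Omega(x/n^k)$. ∎

### 6.2 Extremal hypergraphs

Let $H$ be extremal, with the partition from Theorem 3. By (21), $\xi=o(1)$. Fix $0<\eta<c_0/(3k)$.

No independent set $A$ has $\eta n$ vertices in every part. Indeed, every full $S\subseteq A$ has $T(S)\supseteq A$. Theorem 3 would then give $\nu(T(S))\ge1/\ell+\min\{\eta,1/k\}$, contrary to $\xi=o(1)$.

Suppose that $m$ sets $S$ have neighborhoods meeting every part. These sets are full. For each of them, choose $r(S)$ with $|N(S)\cap X_{r(S)}|<\eta n$, and delete the edges $S+u$ with $u\in X_{r(S)}$. For every other full $S$, let $X_{r(S)}$ be a part missed by $N(S)$.

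The resulting hypergraph obeys $r$. Each of the $m$ sets has $\nu(T(S))\ge1/\ell+1/k$, so it lies in at least $n/(3k)$ wasted pairs. By Lemma 7,
$$q(n)\le|H|\le q(n)-c_0mn/(3k)+\eta mn.$$
Hence $m=0$, and $H$ is $\ell$-separated. ∎

## 7 Proof of Theorem 2

We follow the plan of [3]: obtain an approximate structure, and then exclude exceptional vertices and edges by induction on $n$. Section 7.5 needs a further argument, because the partition does not determine the rule.

### 7.1 Preliminaries

Choose constants $1/k\gg\sigma\gg\eta\gg\varepsilon>0$, and put $M=n^{k-1}/(k-1)!$. The *link* of $v$ is the family of sets $S$ such that $S+v$ is an edge.

**Lemma 8.** *Suppose that $G$ has $n-O(1)$ vertices, obeys a rule $r$ on a balanced partition, and has waste $O(\varepsilon n^k)$. Then at most $0.01M/\ell$ of the $(k-1)$-sets are not full, and $|r^{-1}(j)|=(1\pm0.1)M/\ell$ for every $j$.*

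*Proof.* By (3), a random tuple of length $k-2$ or $k-1$ is not full with probability at most $4/k$. Average the two expressions in (2) over $v\in X_j$. Up to an error of $7/k$, the first gives $|r^{-1}(j)|/M$ and the second gives $1/\ell$. The lemma follows because $k/\ell$ is large. ∎

**Lemma 9.** *Suppose that $G$ has $n-O(1)$ vertices and at least $\rho\binom nk-2\varepsilon n^k$ edges, and obeys a rule $r$ on a partition with $|X_i|=(1/\ell\pm2\varepsilon)n$. Add to $X_j$ a new vertex $v$ with link $A$, so that the result obeys an extension of $r$. Let $b$ be the number of wasted pairs $(S,v)$, and let $x$ be the number of wasted pairs $(S,u)$ with $v\in S$. Then*
$$|A|+c_0(b+x)\le(\rho+O(\sqrt\varepsilon))M.$$

*Proof.* Replace $v$ by $h=\lceil\sqrt\varepsilon n\rceil$ clones. The new hypergraph obeys a rule on a balanced partition, with waste at least $h(b+x)$. By Lemma 7,
$$|G|+h|A|+c_0h(b+x)\le\rho\tbinom nk+\rho hM+O(\varepsilon n^k).$$
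Rearranging gives the lemma. ∎

### 7.2 Lower-dense partitions

A partition $X=(X_1,\dots,X_\ell)$ of $[n]$ with $|X_i|=(1/\ell\pm\varepsilon)n$ is *lower-dense* for $H$ if at most $\varepsilon n^k$ edges of $H$ are not full, and there is a $k$-graph $G$ with $|G|\ge\rho\binom nk-\varepsilon n^k$, obeying a rule $r$ on $X$, such that:

**(a)** every set with at least $\eta n$ vertices in each part contains an edge of $H$;

**(b)** whenever $\mathcal A$ is a family of $(k-1)$-sets missing $X_i$, $\mathcal B\subseteq r^{-1}(i)$, and $|\mathcal A|,|\mathcal B|\ge\eta n^{k-1}$, there are $A\in\mathcal A$ and $S\in\mathcal B$ with $A\subseteq N_H(S)$.

**Lemma 10.** *For some $\delta_0>0$, all but $2^{\rho\binom nk-\delta_0n^k}$ of the $k$-graphs on $[n]$ with independent neighborhoods have a lower-dense partition.*

*Proof.* We use two standard results.

- By the container theorem [2, 15], the $F_k$-free $k$-graphs on $[n]$ are contained in the members of a family of $2^{o(n^k)}$ $k$-graphs, each having $o(n^{2k-1})$ copies of $F_k$.
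- By the removal lemma [10, 11, 14], a $k$-graph with $o(n^{2k-1})$ copies of $F_k$ can be made $F_k$-free by deleting $o(n^k)$ edges.

Apply Lemma 6 with $\varepsilon/3$, taking $\delta\le\varepsilon/3$. The containers with fewer than $(\rho-\delta/2)\binom nk$ edges account for at most $2^{\rho\binom nk-\Omega(n^k)}$ hypergraphs. From every other container, deleting at most $\varepsilon n^k/2$ edges leaves a $k$-graph $G$ of the required size that obeys a rule $r$ on a partition with the required part sizes. By Lemma 7, its waste is $O(\varepsilon n^k)$.

Since $\varepsilon\ll\eta$, it suffices to show that a uniformly random subgraph of $G$ violates (a) or (b) with probability at most $2^{-c(\eta)n^k}$ for some $c(\eta)>0$. There are only $2^{O(n^{k-1})}$ sets and families to test, so we may fix them.

A set as in (a) contains $\Omega_\eta(n^k)$ edges of $G$, because the waste is small. This gives the bound for (a).

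For (b), choose $\Omega(\eta n)$ pairwise disjoint members of $\mathcal A$. Since the waste is small, there are $\Omega_\eta(n^k)$ pairs $(S,A)$ with $S\in\mathcal B$, $A$ among the chosen members, and $A\subseteq N_G(S)$. Each pair uses $k-1$ edges, and each edge is used by at most $k$ pairs. So $\Omega_\eta(n^k)$ of the pairs use disjoint sets of edges. These survive independently, each with probability $2^{1-k}$. ∎

### 7.3 Excluding bad vertices and edges

Let $X$ be lower-dense for $H$. Let $J(v)$ be the set of $i$ such that at least $2\eta n^{k-1}$ members of the link of $v$ miss $X_i$. Consider the following conditions.

**(V1)** Every $J(v)$ consists of a single index $j(v)$.

**(V2)** If a set $Y$ has at least $\sigma n$ vertices in each $X_i$ with $i\ne j(v)$, then $Y$ contains a member of the link of $v$.

**(V3)** The function $j(\cdot)$ takes all $\ell$ values on every edge.

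**Lemma 11.** *There is $c_1>0$ such that at most*
$$I(n-1)2^{(\rho-c_1)M}+I(n-k)2^{(k\rho-c_1)M}$$
*$k$-graphs with independent neighborhoods have a lower-dense partition violating one of (V1)–(V3).*

*Proof.* Consider the first condition that fails. If it is (V1) or (V2), let $U$ consist of a vertex at which it fails. Otherwise let $U$ be an edge violating (V3).

Choose $U$, $X$ and $H_0=H-U$. Properties (a) and (b) pass to $H_0$. So we may fix $G$ and $r$ on $[n]\setminus U$, depending only on these choices, such that $G$ obeys $r$, $|G|\ge\rho\binom nk-2\varepsilon n^k$, and (a) and (b) hold for $H_0$.

Let $v\in U$. By (a), for every $(k-2)$-set $S'$ outside $U$ there is an index $r_v(S')$ such that $N(S'+v)\setminus U$ has fewer than $\eta n$ vertices in $X_{r_v(S')}$. Let $A_v$ consist of the $(k-1)$-sets $S$ outside $U$ such that:

- $S$ meets $X_i$ for every $i\notin J(v)$;
- $S\notin r^{-1}(i)$ for every $i\in J(v)$;
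- no $u\in S$ lies in $X_{r_v(S-u)}$.

Only $O(\eta M)$ members of the link of $v$ lie outside $A_v$. For the first and third conditions this is immediate. For the second it follows from (b), since otherwise some $N(S)$ would contain an edge $A+v$.

Hence the sets $J(v)$, the maps $r_v$, and the parts of the links outside the families $A_v$ can all be chosen in $2^{\eta'M}$ ways, where $\eta'\to0$ as $\eta\to0$. It remains to show that the links inside the $A_v$ have at most $2^{(|U|\rho-c)M}$ possibilities, where $c=c(k,\sigma)>0$.

*Suppose that $|J(v)|\ge2$.* Lemma 8 gives $|A_v|\le(1-1.8/\ell)M$, whereas $\rho\ge1-1.1/\ell$.

*Suppose that $J(v)=\emptyset$.* Then all members of $A_v$ are full. Write $P_m=P_m(\ell)$. Distinguishing whether the first $k-2$ entries of a random tuple are already full gives
$$|A_v|/M\le(1-1/\ell)P_{k-2}+(P_{k-1}-P_{k-2})+O(\varepsilon).$$
Both $P_k-P_{k-1}$ and $P_{k-1}-P_{k-2}$ equal $(1\pm0.1)\gamma$. So the right side is at most $\lambda(\ell)-\gamma/2\le\rho-\gamma/2$.

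In the remaining cases (V1) holds. Adding $v$ to $G$ in the part $X_{j(v)}$, with link $A_v$ or any subfamily of it, gives a $k$-graph that obeys the extension of $r$ by $r_v$. So Lemma 9 applies.

*Suppose that (V2) fails for $v$ and $Y$.* Choose $Y$ in at most $2^n$ ways, and remove its subsets from $A_v$. Then $x=\Omega(\sigma^{k-1}M)$ in Lemma 9, which gives the required saving.

*Suppose that $j(\cdot)$ omits the value $j$ on the edge $U$.* Let $b_v$ be the number $b$ of Lemma 9 for $A_v$. If $\sum b_v\ge0.4M/\ell$, that lemma gives the saving. Otherwise, by Lemma 8, at least $M/(2\ell)$ sets in $r^{-1}(j)$ lie in all $k$ families $A_v$. None of them can lie in all $k$ links, since its neighborhood would contain $U$. So the number of possibilities is at most
$$2^{(k\rho+O(\sqrt\varepsilon))M}(1-2^{-k})^{M/(2\ell)},$$
as required. ∎

Call a balanced partition $X$ into $\ell$ parts *clean* for $H$ if every edge is full and, for every full $S$ and every $j$,
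$$|N(S)\cap X_i|\ge2\sigma n\ \text{ for all }i\ne j\quad\Longrightarrow\quad N(S)\cap X_j=\emptyset.$$

Suppose that a lower-dense partition satisfies (V1)–(V3). Move each vertex $v$ to part $j(v)$. A vertex that moves lies in at least $2\eta n^{k-1}$ edges that were not full, so at most $k\varepsilon n/\eta$ vertices move. By (V2) and (V3), the new partition is clean.

### 7.4 Growth of $\mathrm{Sep}(n)$

**Lemma 12.** $\mathrm{Sep}(n+1)\ge2^{(\rho-o(1))M}\,\mathrm{Sep}(n)$.

*Proof.* Every $\ell$-separated $H$ lies in the largest $k$-graph $G$ obeying some rule. There are $2^{O(n^{k-1})}$ rules, and $\mathrm{Sep}(n)\ge2^{q(n)}$. So for at least half of all $H$ we have $|G|\ge q(n)-n^{k-1/2}$. Clone a vertex of maximum degree in $G$, and add to $H$ any set of edges through the clone. The result is $\ell$-separated. ∎

### 7.5 Excluding neighborhoods that meet every part

**Lemma 13.** *At most $2^{-\Omega(n)}\,\mathrm{Sep}(n)$ $k$-graphs on $[n]$ have a clean partition but are not $\ell$-separated.*

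*Proof.* Let $X$ be clean for such an $H$. For full $S$ put
$$\Phi(S)=\{i:|N(S)\cap X_i|<2\sigma n\}.$$
This set is nonempty, and if it equals $\{i\}$ then $N(S)$ misses $X_i$. Let $m\ge1$ be the number of $S$ with $|\Phi(S)|\ge2$.

Let $G_\Phi$ consist of all full $k$-sets other than the sets $S+u$ with $S$ full, $u\in X_i$ and $i\in\Phi(S)$. It obeys the rule $r(S)=\min\Phi(S)$, with some waste $x\ge mn/(2\ell)$. Given $X$ and $\Phi$, the number of choices for $H$ is at most
$$2^{|G_\Phi|+\sigma'mn},\tag{22}$$
where $\sigma'\to0$ as $\sigma\to0$.

We correct $r$ by plurality vote, as in the testing of linear functions [5]. Put two full $(k-1)$-sets in the same *block* if they have the same type and agree in every part where they have exactly one vertex. There are $O(n^\ell)$ blocks. Let $r^*$ be constant on each block and equal there to a most frequent value of $r$. Call $S$ *changed* if $\Phi(S)\ne\{r^*(S)\}$. Let $m^*\ge m$ be the number of changed sets.

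**Claim.** $m^*=O(x/n)$.

Let $S$ and $S'=S-u+u'$ lie in one block, with $u,u'\in X_j$. Call this pair *discordant* if $i:=r(S)\ne r(S')$. Consider a discordant pair.

- If $j=i$, then $(S',u)$ is wasted.
- If $j\ne i$, take any $w\in X_i\setminus S$ and put $S''=S+w-u$. This set is full, and $S''+u\notin G_\Phi$. If $r(S'')\ne j$, then $(S'',u)$ is wasted. If $r(S'')=j$, then $S'+w=S''+u'\notin G_\Phi$, so $(S',w)$ is wasted.

A wasted pair arises $O(1)$ times in the first case. In the second case it arises from $O(n)$ triples $(S,S',w)$, while $w$ has $\Omega(n)$ choices. So there are $O(x)$ discordant pairs.

Now take two independent random members of a block $B$. The probability that $r$ differs on them is at least the proportion of $B$ on which $r\ne r^*$. Transform one into the other by at most $k$ exchanges, chosen at random within each part. By symmetry, a step in a given part is uniform among the $\Theta(n|B|)$ possible exchanges in that part. So the number of $S\in B$ with $r(S)\ne r^*(S)$ is $O(1/n)$ times the number of discordant pairs in $B$. Since also $m=O(x/n)$, the Claim follows.

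Given $X$, there are $2^{O(n^\ell)}$ choices for $r^*$, and then $2^{O(m^*\log n)}$ choices for $\Phi$. By (22), Lemma 7 and the Claim, the hypergraphs with $x\ge n^{\ell+1}$ number at most
$$\ell^n\sum_{x\ge n^{\ell+1}}2^{q(n)-c_0x/2}\le2^{-n}\,\mathrm{Sep}(n).$$

Assume now that $x<n^{\ell+1}$, so that $m^*=O(n^\ell)$. Let $G^*$ be the largest $k$-graph obeying $r^*$. We use three facts, recalling that $k/\ell$ is large.

*First, $G^*$ has no waste.* Suppose that $(S,u)$ is wasted. Then $K=S+u$ also equals $S_1+u_1$ for a full $S_1$ and some $u_1\in X_{r^*(S_1)}$. Fix $u$, $u_1$, and the vertices that are alone in their parts in $S$ or $S_1$. Let the other vertices of $K$ vary within their parts.

This produces $\Omega(n^{k-2\ell-2})$ sets $K'$, with $K'-u$ in the block of $S$ and $K'-u_1$ in the block of $S_1$. For all but $2m^*$ of them neither set is changed, and then $(K'-u,u)$ is wasted for $G_\Phi$. This contradicts $x<n^{\ell+1}$.

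*Second, $|G^*\setminus G_\Phi|\ge m^*n/(2k\ell)$.* A changed set $S$ has some $j\in\Phi(S)\setminus\{r^*(S)\}$. As $G^*$ has no waste, all sets $S+u$ with $u\in X_j\setminus S$ lie in $G^*\setminus G_\Phi$. Each $k$-set is counted at most $k$ times.

*Third, $|G_\Phi\setminus G^*|\le m^*\sqrt n$.* As $G^*$ has no waste, every full $(k-1)$-subset of a member of $G_\Phi\setminus G^*$ is changed. Suppose that the bound fails. Whenever a changed set lies in at most $\sqrt n$ remaining members, discard those members. A nonempty family remains, in which every full $(k-1)$-subset of a member lies in more than $\sqrt n$ members.

Start from one member and exchange $2\ell+4$ of its original vertices for new ones, one at a time, staying in the family. This is possible because at most $\ell$ vertices of a member are alone in their parts. We obtain $\Omega(n^{\ell+2})$ distinct members. But there are at most $m^*n=O(n^{\ell+1})$ of them, a contradiction.

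Thus $|G_\Phi|\le|G^*|-m^*n/(3k\ell)$. By (22), the number of $H$ with given $X$ and $r^*$ is at most
$$2^{|G^*|}\sum_{m^*\ge1}2^{O(m^*\log n)+\sigma'm^*n-m^*n/(3k\ell)}\le2^{|G^*|-n/(4k\ell)}.$$

It remains to show that $\sum2^{|G^*|}\le2\,\ell!\,\mathrm{Sep}(n)$, where the sum is over the pairs $(X,r^*)$ with $X$ balanced and $G^*$ free of waste. By Lemma 8, the links in $G^*$ of two vertices in the same part share at least $(1-1.2/\ell)M$ members. For vertices in different parts they share at most $(1-1.8/\ell)M$.

In a random subgraph of $G^*$, Chernoff's inequality shows that with high probability all these numbers are multiplied by $1/4+o(1)$, and every full $S$ keeps a neighbor in each part other than $X_{r^*(S)}$. Such a subgraph is $\ell$-separated and determines $(X,r^*)$ up to the order of the parts. This gives the required bound. ∎

### 7.6 Completing the proof

Lemmas 10, 11 and 13 give
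$$I(n)\le(1+2^{-\Omega(n)})\,\mathrm{Sep}(n)+2^{\rho\binom nk-\delta_0n^k}+I(n-1)2^{(\rho-c_1)M}+I(n-k)2^{(k\rho-c_1)M}.$$
Put $f(n)=I(n)/\mathrm{Sep}(n)$. By Lemma 12 and the bound $\mathrm{Sep}(n)\ge2^{q(n)}$, for large $n$ we have
$$f(n)\le1+2^{-\Omega(n)}+2^{-c_1M/2}\big(f(n-1)+f(n-k)\big).$$
By induction $f$ is bounded. Substituting this back gives $f(n)\le1+2^{-\Omega(n)}$, which proves Theorem 2. ∎
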